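\documentclass[oneside,reqno]{amsart}

\usepackage[totalheight=22.5 true cm, totalwidth=16 true cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\s}{\sigma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\kn}{k^{[n]}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pair}{\rightrightarrows}

\title[A short proof of the Bachmayr--Wibmer theorem]{A Short Proof of the Bachmayr--Wibmer Theorem on Torsors for Difference Algebraic Groups}
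\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmayr and Wibmer characterized the difference fields of characteristic zero over which every torsor for a linear difference algebraic group becomes trivial after passing to a power of the endomorphism. We give a short proof of their theorem and of its uniform version. The proof constructs periodic points using textbook facts on linear algebraic groups, and it needs no decomposition or classification theorem for difference algebraic groups.
\end{abstract}

\maketitle

\section{Introduction}

By Lang's theorem \cite{Lang}, a connected algebraic group over a finite field has only trivial torsors. For groups defined by differential or difference equations, one may ask which equations have to be solvable in the base field for all torsors to be trivial. Pillay \cite{Pillay} answered this for linear groups over an ordinary differential field of characteristic zero: the field must be algebraically closed and contain a fundamental solution matrix for every linear differential system, and this suffices. Fields with several derivations are treated in \cite{CP} and \cite{MO}.

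The literal translation of Pillay's theorem to difference fields is false (\cite{CP}). The correct statement was found by Bachmayr and Wibmer \cite{BW}, and it has two new features. The first is that multiplicative equations appear. For $f=c_0+c_1\s+\ldots+c_m\s^m\in\ZZ[\s]$ and a unit $y$ of a difference ring, put
$$y^f=y^{c_0}\s(y)^{c_1}\cdots\s^m(y)^{c_m}.$$
The second is that solutions are sought in the rings $\kn=k^n$, which are difference algebras over the difference field $(k,\s)$ through
$$\lambda\mapsto(\s^{n-1}(\lambda),\ldots,\s(\lambda),\lambda)\qquad\text{and}\qquad \s(y_1,\ldots,y_n)=(\s^n(y_n),y_1,\ldots,y_{n-1}).$$
Looking for points in $\kn$ amounts to replacing $\s$ by $\s^n$. This replacement turns a difference algebraic group $G$ into a difference algebraic group $G_n$ over $(k,\s^n)$; see Section \ref{sec: background}.

\begin{theo}[{\cite[Theorem 1.2]{BW}}] \label{theo: main}
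Let $k$ be an ordinary difference field of characteristic zero. Then {\rm (P1)}, {\rm (P2)} and {\rm (P3)} are equivalent.
\begin{enumerate}
\item[\rm (P1)] Each torsor for a linear difference algebraic group over $k$ has a point in $\kn$ for some $n\geq 1$.
\item[\rm (P2)] The direct limit $\varinjlim_n H^1_{\s^n}(k,G_n)$ is trivial for each linear difference algebraic group $G$ over $k$.
\item[\rm (P3)]
\begin{enumerate}
\item[\rm (a)] $k$ is algebraically closed;
\item[\rm (b)] each system $\s(Y)=AY$, with $m\geq 1$ and $A\in\Gl_m(k)$, is solvable in $\Gl_m(\kn)$ for some $n\geq 1$;
\item[\rm (c)] each equation $y^f=a$, with $0\neq f\in\ZZ[\s]$ and $a\in k^\times$, is solvable in $(\kn)^\times$ for some $n\geq 1$.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{theo}[{\cite[Theorem 1.3]{BW}}] \label{theo: uniform}
For $k$ as above, the following uniform conditions are also equivalent to one another.
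\begin{enumerate}
\item[\rm (P1$^u$)] Condition {\rm (P1)} holds with $n$ depending only on the group.
\item[\rm (P2$^u$)] For each linear difference algebraic group $G$ over $k$, one of the maps $H^1_\s(k,G)\to H^1_{\s^n}(k,G_n)$ is trivial.
\item[\rm (P3$^u$)] Condition {\rm (P3)} holds with $n$ depending only on $m$ in {\rm (b)} and only on $f$ in {\rm (c)}.
\end{enumerate}
\end{theo}

The purpose of this article is to give a short proof of both theorems. The difficulty lies in showing that (P3) is sufficient. The proof in \cite{BW}, the only one we know of, decomposes $G$ as a difference algebraic group. It uses the Babbitt decomposition of $\s$-\'etale groups (\cite{Wetale}), two Jordan--H\"older theorems, the description of the almost-simple groups of positive difference dimension (\cite{Wsimple}), and the classification of Zariski-dense difference subgroups of simple algebraic groups (\cite{DHW}). It also requires a detailed study of diagonalizable difference algebraic groups, and a Picard--Vessiot argument combined with the finiteness of Galois cohomology over fields of type (F).

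None of these is needed here. We reduce the problem to finding periodic solutions of a recurrence
$$\alpha(h_{i+1})=\beta(h_i)a_i,$$
where $\alpha,\beta\colon\HH\to\G$ are homomorphisms between \emph{algebraic} groups, $\beta$ being twisted by $\s^{-1}$. The main point is that both maps can be assumed to be surjective. They then respect identity components, radicals and unipotent radicals, so the usual structure theory of $\HH$ and $\G$ decomposes the problem. Tori are handled by (P3)~(c) and Cramer's rule. Vector groups and adjoint groups are handled by a single consequence of (P3)~(b), Proposition \ref{prop: periodic point}. Finite groups are handled by the pigeonhole principle.

Several ingredients come from earlier work. The easy implication (P1)$\Rightarrow$(P3) is proved as in \cite{BW}. From there we also take the observation that (P3) makes $\s$ bijective, the use of the pigeonhole principle, and the device of making a linear equation homogeneous with one more variable. Induction along normal subgroups underlies \cite{Pillay}, \cite{MO} and \cite{BW}. The encoding of difference equations by a variety with two projections is used by Ovchinnikov, Pogudin and Scanlon \cite{OPS}. Lemma \ref{lemma: finite type} is Kitchens' argument that group shifts are of finite type (\cite{Kitchens}); versions for algebraic groups are due to Wibmer \cite{Wfinite} and Phung \cite{Phung}. Lemma \ref{lemma: point} is a special case of a result of Deninger \cite{Deninger}. We include the short proofs of both lemmas. Proposition \ref{prop: periodic point} is in the spirit of the isotriviality theorem of Kowalski and Pillay \cite{KP} over linearly closed difference fields.

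\medskip

The article is organized as follows. Section \ref{sec: background} fixes the notation and lists the facts on algebraic groups that we use. Section \ref{sec: induction} introduces the above recurrence and its induction principle. In Section \ref{sec: observations} we show that (P1) implies (P3) and interpret (P3) in terms of periodic points. Section \ref{sec: proof} proves that (P3) implies (P2), beginning with special classes of groups.

\section{Definitions and background} \label{sec: background}

{\bf In all that follows, $k$ is a field of characteristic zero with an endomorphism $\s$.}

\medskip

Our terminology is that of \cite{BW}. A \emph{$k$-$\s$-algebra} is a commutative $k$-algebra with a ring endomorphism $\s$ compatible with that of $k$. A \emph{$\s$-variety} $X$ is a functor on $k$-$\s$-algebras represented by a $k$-$\s$-algebra $k\{X\}$ that is generated by finitely many elements and their images under the powers of $\s$. By a linear difference algebraic group, or \emph{$\s$-algebraic group}, we mean a group object $G$ among the $\s$-varieties. So $k\{G\}$ is a Hopf algebra whose structure maps commute with $\s$. A \emph{$G$-torsor} is a $\s$-variety $X$ with $k\{X\}\neq 0$ and an action of $G$ for which $G\times X\to X\times X$, $(g,x)\mapsto(gx,x)$, is an isomorphism. It is trivial exactly when $X(k)\neq\emptyset$.

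For $n\geq 1$, let $X_n$ be the $\s^n$-variety over $(k,\s^n)$ represented by $(k\{X\},\s^n)$. By the definition of $\kn$, the morphisms of $k$-$\s$-algebras $k\{X\}\to\kn$ are the maps $(x\s^{n-1},\ldots,x\s,x)$, where $x\colon k\{X\}\to k$ is a morphism of $k$-algebras with $x\s^n=\s^nx$. Hence
\begin{equation} \label{eq: points}
X(\kn)=X_n(k).
\end{equation}
We regard $H^1_\s(k,G)$ as the pointed set of isomorphism classes of $G$-torsors; it is identified with a set of cocycle classes in \cite{BWtorsors}. The limit in (P2) is formed along the maps
$$H^1_{\s^d}(k,G_d)\to H^1_{\s^{dn}}(k,G_{dn}),\qquad X\mapsto X_n.$$
These agree with the maps defined by cocycles in \cite{BW}, since a point of $X$ yields the same cocycle when viewed as a point of $X_n$. By (\ref{eq: points}), (P2) implies (P1) and (P2$^u$) implies (P1$^u$).

\medskip

Now let $k$ be algebraically closed. Algebraic groups are linear, need not be connected, and are identified with their groups of $k$-points. Semisimple groups are connected, and an \emph{adjoint} group is a semisimple group with trivial center. We use the following standard facts; see \cite{Borel} or \cite{Milne} for (A1)--(A3) and \cite[3.3 and 14.1]{Waterhouse} for (A4).
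\begin{enumerate}
\item[(A1)] A morphism of algebraic groups has closed image. If it is surjective, so is its differential, and if it is bijective, it is an isomorphism. A commutative unipotent group is a vector group, and morphisms of vector groups are linear.
\item[(A2)] A surjective morphism $\HH\to\G$ maps the identity component, the radical and the unipotent radical of $\HH$ onto those of $\G$. If $\HH$ is semisimple, it also maps the center onto the center.
\item[(A3)] An adjoint group $\G$ is a direct product of simple groups, and its closed normal subgroups are the partial products. The adjoint representation identifies $\G$ with a closed subgroup of $\operatorname{SL}(\Lie\G)$, hence with a closed subset of $\End(\Lie\G)$.
\item[(A4)] A commutative Hopf algebra is the directed union of its finitely generated Hopf subalgebras, and it is faithfully flat over every Hopf subalgebra.
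\end{enumerate}

\section{An induction principle for pairs} \label{sec: induction}

In this section we introduce the recurrence on which the proof rests, together with the formal reductions that it admits.

\medskip

{\bf In Section \ref{sec: induction} we assume that $k$ is algebraically closed and $\s$ is bijective. We put $\tau=\s^{-1}$.}

\medskip

An additive map $F$ between $k$-vector spaces is \emph{semilinear} if $F(\lambda w)=\tau(\lambda)F(w)$ for $\lambda\in k$. A \emph{$\tau$-morphism} $\beta\colon\HH\to\G$ of algebraic groups is a group homomorphism such that $\s\circ\varphi\circ\beta$ is a regular function on $\HH$ for every regular function $\varphi$ on $\G$. If $\G\leq\Gl_m$ and $\s,\tau$ act on matrices entrywise, this means that $\beta=\tau\circ\beta'$ for a morphism of algebraic groups $\beta'\colon\HH\to\s(\G)$.

The map $\tau\colon\s(\G)\to\G$ is an isomorphism of abstract groups and a Zariski homeomorphism, and it preserves unipotence. Therefore $\tau$-morphisms map closed subgroups to closed subgroups, and (A2) holds for surjective $\tau$-morphisms. A $\tau$-morphism of vector groups is semilinear. The semilinear map $d\beta=\tau\circ d\beta'\colon\Lie\HH\to\Lie\G$ is surjective if $\beta$ is, and it satisfies
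\begin{equation} \label{eq: Ad}
d\beta\circ\Ad(h)=\Ad(\beta(h))\circ d\beta\qquad(h\in\HH).
\end{equation}

Sequences are indexed by $\ZZ$. A sequence $(x_i)$ has \emph{period} $n\geq 1$ if $x_{i+n}=x_i$ for all $i$; we do not require $n$ to be minimal.

\begin{defi}
A \emph{pair} $(\alpha,\beta)\colon\HH\pair\G$ consists of a surjective morphism $\alpha\colon\HH\to\G$ of algebraic groups and a $\tau$-morphism $\beta\colon\HH\to\G$. It is a \emph{Lang pair} if for every periodic sequence $a=(a_i)$ in $\G$ there is a periodic sequence $h=(h_i)$ in $\HH$ with
\begin{equation} \label{eq: Lang}
\alpha(h_{i+1})=\beta(h_i)a_i\qquad\text{for all } i\in\ZZ.
\end{equation}
It is a \emph{uniform Lang pair} if, moreover, the period of $h$ can be bounded in terms of the pair and the period of $a$.
\end{defi}

Since finitely many periods have a common multiple, in the uniform case one period for $h$ serves all sequences $a$ of a given period.

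\begin{prop}[Induction principle] \label{prop: induction}
Let $(\alpha,\beta)\colon\HH\pair\G$ be a pair, let $\HH'$ be a closed subgroup of $\HH$ and put $\G'=\alpha(\HH')$. Assume that $\beta(\HH')\subseteq\G'$ and that the restriction $\HH'\pair\G'$ is a (uniform) Lang pair. Then $(\alpha,\beta)$ is a (uniform) Lang pair in each of the following cases:
\begin{enumerate}
\item[\rm (i)] $\beta(\HH)\subseteq\G'$;
\item[\rm (ii)] $\HH'$ is normal in $\HH$ and the induced pair $\HH/\HH'\pair\G/\G'$ is a (uniform) Lang pair.
\end{enumerate}
\end{prop}
\begin{proof}
The group of periodic sequences in $\HH$ acts from the left on the set of periodic sequences in $\G$ by
$$(h*a)_i=\beta(h_i)\,a_i\,\alpha(h_{i+1})^{-1},$$
and (\ref{eq: Lang}) says that $h*a=1$. Given $a$, it suffices to find a periodic $h$ such that $h*a$ has all its terms in $\G'$. Indeed, then $h'*(h*a)=1$ for a periodic sequence $h'$ in $\HH'$, and $h'h$ is a solution.

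In case (i), choose $h$ with the same period as $a$ such that $\alpha(h_{i+1})=a_i$. Then $(h*a)_i=\beta(h_i)\in\G'$. In case (ii), solve (\ref{eq: Lang}) for the image of $a$ in $\G/\G'$, and lift the solution to a sequence $h$ in $\HH$ without changing its period. Under the uniform hypotheses the periods of $h$, of $h*a$ and of $h'$ are, in turn, bounded in terms of the period of $a$.
\end{proof}

The next lemma allows us to work with constant sequences $a$. For $d\geq 1$ define a pair $(\alpha_d,\beta_d)\colon\HH^d\pair\G^d$ by $\alpha_d(x)_j=\alpha(x_j)$ and $\beta_d(x)_j=\beta(x_{j-1})$, where $j\in\ZZ/d\ZZ$.

\begin{lemma} \label{lemma: constant}
Assume that for each of the pairs $(\alpha_d,\beta_d)$ and each constant sequence in $\G^d$, equation {\rm (\ref{eq: Lang})} has a periodic solution (of period bounded independently of the constant). Then $(\alpha,\beta)$ is a (uniform) Lang pair.
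\end{lemma}
\begin{proof}
Let $a$ be a sequence in $\G$ of period $d$. A solution of period $n$ for the constant $(a_{j-1})_j\in\G^d$ is a family $(x_{i,j})$ in $\HH$ with $x_{i+n,j}=x_{i,j}$ and $\alpha(x_{i+1,j})=\beta(x_{i,j-1})a_{j-1}$. Taking $j=i+1$ shows that $h_i=x_{i,i}$ solves (\ref{eq: Lang}) for $a$. This solution has period $nd$.
\end{proof}

\section{Observations on property (P3)} \label{sec: observations}

In this section we show that (P3) is necessary, and then put it into the form in which it will be used.

\begin{prop} \label{prop: necessary}
Property {\rm (P1)} implies {\rm (P3)}, and {\rm (P1$^u$)} implies {\rm (P3$^u$)}.
\end{prop}
\begin{proof}
Let $L/k$ be a finite Galois extension, so that $\operatorname{Spec}L$ is a torsor for a finite constant group scheme. Reading the defining polynomial equations of both as difference equations, we obtain a torsor $X$ for a $\s$-algebraic group, with $X(R)$ the set of $k$-algebra morphisms $L\to R$. A point of $X(\kn)$, followed by the last projection $\kn\to k$, is a $k$-algebra morphism $L\to k$. So $L=k$, which gives (a).

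For (b), the $\s$-variety $\{Y\in\Gl_m\mid\s(Y)=AY\}$ has coordinate ring $k[\Gl_m]$. It is a torsor for $\{g\in\Gl_m\mid\s(g)=g\}$ acting by $Y\mapsto Yg^{-1}$.

For (c), the $\s$-variety $\{y\in\Gm\mid y^f=a\}$ is a torsor for $\{g\in\Gm\mid g^f=1\}$. To see that its coordinate ring is non-zero, treat $y,\s(y),\ldots$ as independent unknowns. Each of the equations $\s^i(y^f)=\s^i(a)$, $i\geq 0$, involves an unknown that is absent from the earlier ones, so by (a) they can be solved one after another in $k^\times$.

The last two groups depend only on $m$ and on $f$ respectively. This gives the uniform statement.
\end{proof}

Let $M$ be the group of periodic sequences in $k^\times$. We make it a $\ZZ[\s]$-module by setting $\s(y)_i=\s(y_{i+1})$, and we identify $k^\times$ with the constant sequences.

\begin{lemma} \label{lemma: translation}
Assume {\rm (P3)}. Then $\s\colon k\to k$ is bijective and the following hold.
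\begin{enumerate}
\item[\rm (i)] For every semilinear bijection $F$ of a finite dimensional vector space $W$, there are an $n\geq 1$ and a basis of $W$ consisting of fixed points of $F^n$.
\item[\rm (ii)] For $0\neq f\in\ZZ[\s]$ and $a\in k^\times$, there is a $y\in M$ with $y^f=a$.
\end{enumerate}
Under {\rm (P3$^u$)}, the integer $n$ can be chosen to depend only on $\dim W$, and the period of $y$ only on $f$.
\end{lemma}
\begin{proof}
Let $a\in k^\times$. By (c), $\s(y)=a$ for some $y\in\kn$. Comparing first coordinates gives $\s^n(y_n)=\s^{n-1}(a)$, so $a=\s(y_n)$. Thus $\s$ is bijective.

The sequences of period $n$ in $k$ form a $k$-$\s$-algebra, with $\s(y)_i=\s(y_{i+1})$ and with $k$ embedded as the constant sequences. The map $y\mapsto(\s^{n-1}(y_{n-1}),\ldots,\s(y_1),y_0)$ is an isomorphism from this algebra to $\kn$. So (ii) restates (c). For (i), write $W=k^m$ and $F(w)=\tau(Aw)$ with $A\in\Gl_m(k)$. By (b) there is a sequence $(Y_i)$ of period $n$ in $\Gl_m(k)$ with $\s(Y_{i+1})=AY_i$. Then $F$ maps the columns of $Y_i$ to those of $Y_{i+1}$, and so $F^n$ fixes the columns of $Y_0$.
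\end{proof}

Condition (b) enters the proof only through the following proposition.

\begin{prop} \label{prop: periodic point}
Assume {\rm (P3)}. Let $Z$ be a non-empty Zariski closed subset of a finite dimensional vector space $W$. Let $T\colon W\to W$ be of the form $T(w)=F(w)+b$, with $F$ semilinear and $b\in W$. If $T(Z)\subseteq Z$, then $T$ has a periodic point in $Z$. Under {\rm (P3$^u$)}, its period can be bounded in terms of $W$ and $Z$ alone.
\end{prop}
\begin{proof}
Replacing $W$, $Z$ and $T$ by $W\oplus k$, $Z\times\{1\}$ and $(w,t)\mapsto(F(w)+\tau(t)b,\tau(t))$, we may assume that $T$ is semilinear. The descending chain of subspaces $T^j(W)$ stabilizes at a subspace $W'$, on which $T$ is bijective. As $T(Z)\subseteq Z$, this subspace meets $Z$. By Lemma \ref{lemma: translation}~(i) we can identify $W'$ with $k^m$ in such a way that some power $T^n$ acts by applying $\tau^n$ to the coordinates.

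Among the affine subspaces of $k^m$ that are defined over $\QQ$ and meet $Z$, choose one of minimal dimension, say $L$. We claim that $Z\cap L$ is finite. Otherwise some coordinate $x_j$ takes infinitely many values on $Z\cap L$. The set of these values is constructible, hence cofinite in $k$, so it contains a rational number $c$. Then $L\cap\{x_j=c\}$ is smaller than $L$, is defined over $\QQ$ and meets $Z$, a contradiction.

Since $L$ is defined over $\QQ$, the map $T^n$ sends the non-empty finite set $Z\cap L$ into itself. So $T$ has a periodic point in $Z$ of period at most $n\cdot|Z\cap L|$. By B\'ezout's inequality (\cite[Example 12.3.1]{Fulton}), a finite intersection of $Z$ with an affine subspace has at most as many points as the product of the degrees of a fixed set of defining equations for $Z$. Under (P3$^u$), $n$ is bounded in terms of $\dim W$.
\end{proof}

\section{The proof of (P3)$\Rightarrow$(P2)} \label{sec: proof}

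We first show that all pairs are Lang pairs, starting with four special classes of algebraic groups. We then pass from pairs to $\s$-algebraic groups and their torsors.

\medskip

{\bf In Sections \ref{subsec: tori}--\ref{subsec: sgroups} we assume that $k$ satisfies (P3). The assertions in parentheses are made under (P3$^u$).}

\medskip

By Lemma \ref{lemma: translation}, the standing assumptions of Section \ref{sec: induction} are satisfied.

\subsection{The proof for tori} \label{subsec: tori}

\begin{lemma} \label{lemma: tori}
A pair $(\alpha,\beta)\colon\HH\pair\G$ in which $\HH$ is a torus is a (uniform) Lang pair.
\end{lemma}
\begin{proof}
As $\HH^d$ is again a torus, Lemma \ref{lemma: constant} allows us to assume that $a$ is constant. Write $\HH=\Gm^s$ and $\G=\Gm^r$. The morphisms $\alpha$ and $\s\circ\beta$ are given by $r\times s$ integer matrices $A$ and $B$, and $A$ has rank $r$ because $\alpha$ is surjective. Apply $\s$ to the coordinates in (\ref{eq: Lang}) and write the module $M$ additively. The equation becomes
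$$(A\s-B)h=\s(a),\qquad h\in M^s.$$
Select $r$ columns in which $A$ has a non-zero minor, and let $C$ be the corresponding square submatrix of $A\s-B$. That minor is the coefficient of $\s^r$ in $f=\det(C)\in\ZZ[\s]$, so $f\neq 0$. By Lemma \ref{lemma: translation}~(ii) there is a $y\in M^r$ with $fy=\s(a)$. Let $h$ equal $\operatorname{adj}(C)y$ in the selected coordinates and zero in the others. Then $(A\s-B)h=C\operatorname{adj}(C)y=\s(a)$. Every period of $y$ is a period of $h$, and $f$ does not depend on $a$. This gives the uniform statement.
\end{proof}

\subsection{The proof for finite groups, vector groups and adjoint groups}

\begin{lemma} \label{lemma: split}
Let $(\alpha,\beta)\colon\HH\pair\G$ be a pair with $\beta$ surjective. If $\HH$ is finite, a vector group or adjoint, then $(\alpha,\beta)$ is a (uniform) Lang pair.
\end{lemma}
\begin{proof}
The hypotheses pass to $(\alpha_d,\beta_d)$, so by Lemma \ref{lemma: constant} we may again assume that $a$ is constant. In each case we choose a section $s\colon\G\to\HH$ of $\alpha$ and find a periodic point of
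$$T_a\colon\G\to\G,\qquad g\mapsto\beta(s(g))a$$
(of period bounded independently of $a$). This suffices, because a periodic orbit $(g_i)$ of $T_a$ yields the solution $h_i=s(g_i)$ of (\ref{eq: Lang}).

If $\HH$ is finite, let $s$ be any set-theoretic section. Then $T_a$ has a point of period at most $|\G|$.

If $\HH$ is a vector group, then so is $\G$. Let $s$ be a linear section. Then $\beta\circ s$ is semilinear, and Proposition \ref{prop: periodic point} applies to $T_a$ with $Z=W=\G$.

If $\HH$ is adjoint, then by (A3) so is $\G$, and we may write $\HH=\G\times\ker(\alpha)$ with $\alpha$ the first projection. Let $s(g)=(g,1)$, so that $\Ad(s(g))=\Ad(g)\oplus\id$. The semilinear map $d\beta$ is surjective. By lifting a basis we obtain an additive right inverse $E\colon\Lie\G\to\Lie\HH$ with $E(\lambda v)=\s(\lambda)E(v)$. On $W=\End(\Lie\G)$ consider the map
$$T(w)=d\beta\circ(w\oplus\id)\circ E\circ\Ad(a).$$
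Each $T(w)$ is $k$-linear, as the twists of $d\beta$ and $E$ cancel, and $w\mapsto T(w)-T(0)$ is semilinear. By (\ref{eq: Ad}),
$$T(\Ad(g))=\Ad(\beta(s(g)))\circ d\beta\circ E\circ\Ad(a)=\Ad(T_a(g)).$$
So Proposition \ref{prop: periodic point} applies to $T$ and the closed set $Z=\Ad(\G)$, which does not depend on $a$. Since $\Ad$ is injective, we obtain the required periodic point of $T_a$.
\end{proof}

\subsection{The proof for arbitrary pairs}

\begin{theo} \label{theo: pairs}
Every pair $(\alpha,\beta)\colon\HH\pair\G$ is a (uniform) Lang pair.
\end{theo}
\begin{proof}
If $\beta$ is not surjective, Proposition \ref{prop: induction}~(i) with $\HH'=\alpha^{-1}(\beta(\HH))$ replaces $\G$ by its proper closed subgroup $\beta(\HH)$. This can happen only finitely often, so we may assume that $\beta$ is surjective.

Let $\mathcal{R}$ be the radical and $\U$ the unipotent radical of $\HH^o$, and let $\mathcal{Z}/\mathcal{R}$ be the center of $\HH^o/\mathcal{R}$. Consider the series of closed normal subgroups
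$$\HH\supseteq\HH^o\supseteq\mathcal{Z}\supseteq\mathcal{R}\supseteq\U\supseteq[\U,\U]\supseteq\ldots\supseteq 1,$$
which ends with the derived series of $\U$. Its successive quotients are a finite group, an adjoint group, a finite group, a torus, and vector groups. By (A2), both $\alpha$ and $\beta$ map each term onto the corresponding term of the same series for $\G$. On each successive quotient they therefore induce a pair in which both maps are surjective. These are (uniform) Lang pairs by Lemmas \ref{lemma: tori} and \ref{lemma: split}. Now apply Proposition \ref{prop: induction}~(ii) repeatedly, starting from the bottom of the series.
\end{proof}

\subsection{The proof for $\s$-algebraic groups} \label{subsec: sgroups}

Let $G$ be a $\s$-algebraic group and $R=k\{G\}$. We write $\Hom_k$ for morphisms of $k$-algebras, which need not commute with $\s$. Since $\s$ commutes with the comultiplication $\Delta$, the group $\Gamma=\Hom_k(R,k)$ has the endomorphism
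$$\Phi(g)=\tau\circ g\circ\s.$$
By (A4) there is a finitely generated Hopf subalgebra $R_0$ that generates $R$ as a $k$-$\s$-algebra. Then $R$ is the union of the finitely generated Hopf subalgebras $R_j=k[R_0,\s(R_0),\ldots,\s^j(R_0)]$, and $\Gamma$ is the inverse limit of the algebraic groups $\G_j=\Hom_k(R_j,k)$. For each $j\geq 0$ we have a pair
$$(\alpha,\beta)\colon\G_{j+1}\pair\G_j,\qquad\alpha(g)=g|_{R_j},\qquad\beta(g)=\tau\circ g\circ\s|_{R_j}.$$
Indeed, $\alpha$ is surjective by (A4), and $\beta$ is a $\tau$-morphism because $\s(\beta(g)(\varphi))=g(\s(\varphi))$ for $\varphi\in R_j$. We use the same letters for all $j$, so that $\alpha\beta=\beta\alpha$. As $R_j$ and $\s(R_j)$ generate $R_{j+1}$, an element $g\in\G_{j+1}$ is determined by $\alpha(g)$ and $\beta(g)$.

\begin{lemma} \label{lemma: finite type}
There is an $r\geq 0$ with the following property. If $j\geq r$ and $u,v\in\G_{j+1}$ satisfy $\beta(u)=\alpha(v)$, then $u=\alpha(w)$ and $v=\beta(w)$ for some $w\in\G_{j+2}$.
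\end{lemma}
\begin{proof}
Let $\N_j$ be the kernel of $\alpha\colon\G_{j+1}\to\G_j$. By the preceding remarks, $\beta$ maps $\N_{j+1}$ injectively into $\N_j$. The closed subgroups $\beta^j(\N_j)$ of $\N_0$ form a descending chain, which is constant from some index $r$ on. Since $\beta^j$ is injective on $\N_j$, it follows that $\beta(\N_{j+1})=\N_j$ for $j\geq r$.

Given $u$ and $v$, choose $w'\in\G_{j+2}$ with $\alpha(w')=u$. Then $\alpha(\beta(w'))=\beta(u)=\alpha(v)$, so $\beta(w')^{-1}v\in\N_j$. Write this element as $\beta(w'')$ with $w''\in\N_{j+1}$ and put $w=w'w''$.
\end{proof}

\begin{prop} \label{prop: Gamma}
For every periodic sequence $(a_i)$ in $\Gamma$ there is a periodic sequence $(g_i)$ in $\Gamma$ with $g_{i+1}=\Phi(g_i)a_i$ for all $i$. (Its period can be chosen to depend only on $G$ and the period of $(a_i)$.)
\end{prop}
\begin{proof}
We also write $a_i$ for the image of $a_i$ in any $\G_j$. Let $r$ be as in Lemma \ref{lemma: finite type}. By Theorem \ref{theo: pairs} for the pair $\G_{r+1}\pair\G_r$, equation (\ref{eq: Lang}) has a solution in $\G_{r+1}$ of some period $n$ (depending only on this pair and the period of $a$). We may assume that $n$ is also a period of $a$.

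Let $j\geq r$ and let $h$ be a solution of period $n$ in $\G_{j+1}$. Then $\beta(h_i)=\alpha(h_{i+1}a_i^{-1})$. For each $i$ modulo $n$, Lemma \ref{lemma: finite type} provides $w_i\in\G_{j+2}$ with $\alpha(w_i)=h_i$ and $\beta(w_i)=h_{i+1}a_i^{-1}$. Hence
$$\alpha(w_{i+1})=h_{i+1}=\beta(w_i)a_i.$$
So $h$ lifts to a solution of period $n$ in $\G_{j+2}$. Lifting repeatedly and passing to the inverse limit gives $(g_i)$.
\end{proof}

To apply this to a torsor we need a base point, which does not have to be compatible with the difference structure.

\begin{lemma} \label{lemma: point}
Let $d\geq 1$ and let $X$ be a $G_d$-torsor. Then $\Hom_k(k\{X\},k)\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $\rho\colon S\to R\otimes_kS$ be the coaction on $S=k\{X\}$. Then $S$ is the union of the subalgebras $S_j=\rho^{-1}(R_j\otimes_kS)$. As $S\neq 0$, there is a $k$-algebra morphism from $S$ to some field $K$. The orbit map of this point gives an isomorphism $S\otimes_kK\simeq R\otimes_kK$ under which $\rho$ corresponds to $\Delta$. Since $\Delta^{-1}(R_j\otimes_kR)=R_j$, it identifies $S_j\otimes_kK$ with $R_j\otimes_kK$. Finite generation and faithful flatness descend from $K$ to $k$. So each $S_j$ is finitely generated and, by (A4), $S_{j+1}$ is faithfully flat over $S_j$. By the Nullstellensatz there is a morphism $S_0\to k$, and it extends successively to all $S_j$.
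\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{theo: main} and \ref{theo: uniform}]
We have (P2)$\Rightarrow$(P1) by (\ref{eq: points}) and (P1)$\Rightarrow$(P3) by Proposition \ref{prop: necessary}, and likewise for the uniform conditions.

Assume (P3). Let $G$ be a $\s$-algebraic group, let $d\geq 1$ and let $X$ be a $G_d$-torsor. Denote by $\theta$ the endomorphism of $k\{X\}$, which extends $\s^d\colon k\to k$. The set $\Omega=\Hom_k(k\{X\},k)$ is non-empty by Lemma \ref{lemma: point}, and $\Gamma$ acts simply transitively on it. Define
$$\Psi\colon\Omega\to\Omega,\qquad x\mapsto\tau^d\circ x\circ\theta.$$
The fixed points of $\Psi^n$ are exactly the elements of $X_n(k)$. Because the coaction commutes with the endomorphisms, we have $\Psi(gx)=\Phi^d(g)\Psi(x)$ for $g\in\Gamma$ and $x\in\Omega$.

Fix $x\in\Omega$ and write $\Psi(x)=cx$ with $c\in\Gamma$. Put $a_i=c$ if $i\equiv -1\pmod d$, and $a_i=1$ otherwise. Proposition \ref{prop: Gamma} gives a sequence $(g_i)$ in $\Gamma$, of some period $n$, with $g_{i+1}=\Phi(g_i)a_i$. For every $j$ we then have $g_{(j+1)d}=\Phi^d(g_{jd})c$, that is,
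$$\Psi(g_{jd}x)=g_{(j+1)d}x.$$
Therefore $\Psi^n(g_0x)=g_{nd}x=g_0x$, and so $X_n$ is trivial. As $d$ and $X$ were arbitrary, (P2) follows. Under (P3$^u$), the integer $n$ depends only on $G$ and $d$, and the case $d=1$ is (P2$^u$).
\end{proof}

\begin{thebibliography}{DHW17}

\bibitem[BW22]{BWtorsors} A.~Bachmayr and M.~Wibmer, \emph{Torsors for difference algebraic groups}, Commun. Contemp. Math. \textbf{24} (2022). arXiv:1607.07035.

\bibitem[BW26]{BW} A.~Bachmayr and M.~Wibmer, \emph{Trivializing torsors for difference algebraic groups}, Canad. J. Math. (2026), 1--46. Theorem numbers refer to arXiv:2509.22095.

\bibitem[Bor91]{Borel} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[CP19]{CP} Z.~Chatzidakis and A.~Pillay, \emph{Generalized Picard--Vessiot extensions and differential Galois cohomology}, Ann. Fac. Sci. Toulouse Math. \textbf{28} (2019). arXiv:1702.01969.

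\bibitem[Den18]{Deninger} C.~Deninger, \emph{A remark on the structure of torsors under an affine group scheme}, Abh. Math. Semin. Univ. Hambg. \textbf{88} (2018). arXiv:1304.6216.

\bibitem[DHW17]{DHW} L.~Di Vizio, C.~Hardouin and M.~Wibmer, \emph{Difference algebraic relations among solutions of linear differential equations}, J. Inst. Math. Jussieu \textbf{16} (2017). arXiv:1310.1289.

\bibitem[Ful98]{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Kit87]{Kitchens} B.~Kitchens, \emph{Expansive dynamics on zero-dimensional groups}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 249--261.

\bibitem[KP07]{KP} P.~Kowalski and A.~Pillay, \emph{On algebraic $\sigma$-groups}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1325--1337.

\bibitem[Lan56]{Lang} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem[Mil17]{Milne} J.~S.~Milne, \emph{Algebraic groups}, Cambridge Studies in Advanced Mathematics 170, Cambridge University Press, 2017.

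\bibitem[MO17]{MO} A.~Minchenko and A.~Ovchinnikov, \emph{Triviality of differential Galois cohomologies of linear differential algebraic groups}, arXiv:1707.08620.

\bibitem[OPS20]{OPS} A.~Ovchinnikov, G.~Pogudin and T.~Scanlon, \emph{Effective difference elimination and Nullstellensatz}, J. Eur. Math. Soc. \textbf{22} (2020). arXiv:1712.01412.

\bibitem[Phu20]{Phung} X.~K.~Phung, \emph{On dynamical finiteness properties of algebraic group shifts}, arXiv:2010.04035.

\bibitem[Pil17]{Pillay} A.~Pillay, \emph{The Picard--Vessiot theory, constrained cohomology, and linear differential algebraic groups}, J. Math. Pures Appl. \textbf{108} (2017). arXiv:1610.09548.

\bibitem[Wat79]{Waterhouse} W.~C.~Waterhouse, \emph{Introduction to affine group schemes}, Graduate Texts in Mathematics 66, Springer, 1979.

\bibitem[Wib20]{Wsimple} M.~Wibmer, \emph{Almost-simple affine difference algebraic groups}, arXiv:2007.07137.

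\bibitem[Wib22]{Wfinite} M.~Wibmer, \emph{Finiteness properties of affine difference algebraic groups}, Int. Math. Res. Not. IMRN (2022).

\bibitem[Wib24]{Wetale} M.~Wibmer, \emph{\'Etale difference algebraic groups}, Ann. Inst. Fourier \textbf{74} (2024).

\end{thebibliography}

\end{document}
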